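\documentclass[10pt,oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\kkk}{\mathcal{K}}
\newcommand{\mmm}{\mathcal{M}}
\newcommand{\nnn}{\mathcal{N}}
\newcommand{\ppp}{\mathcal{P}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\www}{\mathcal{W}}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\fraku}{\mathfrak{U}}
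\newcommand{\frakv}{\mathfrak{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\boldsymbol{\mathsf{D}}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RHomc}{\mathrm{RHom}_{\mathsf{c}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Kern}{\operatorname{Ker}}
\newcommand{\dertp}{\otimes^{\mathrm{L}}}
\newcommand{\ltp}{\mathbin{\widehat{\boxtimes}}}
\newcommand{\lra}{\longrightarrow}

\title{On the tensor product of cocomplete dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the tensor product of well generated dg categories, due to Lowen and Ramos Gonz\'alez, to a class of locally small cocomplete dg categories which need not have a set of generators. It includes the homotopy categories of complexes over all Grothendieck categories. For well generated $\aaa$ and $\ccc$, we prove that the tensor product of $\aaa$ with $\ccc^{\op}$ exists and is opposite to the category of cocontinuous quasi-functors from $\aaa$ to $\ccc$. We then show that the tensor product of locally small cocomplete dg categories does not exist in general. A well generated dg category has a tensor product with all of them if and only if it is dualisable, and existence can fail even if the second factor is perfectly generated by one object.
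\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence of tensor products of dg categories which are not well generated. We call a pretriangulated dg category $\aaa$ \emph{cocomplete} if $H^0(\aaa)$ has small coproducts, and \emph{locally small} if $H^0(\aaa)$ has small Hom-sets. Following Lowen, Ramos Gonz\'alez and Shoikhet \cite{LRS}, the \emph{tensor product} of two locally small cocomplete dg categories $\aaa$ and $\bbb$ is, if it exists, the locally small cocomplete dg category $\aaa\boxtimes\bbb$ such that
\begin{equation}\label{equniv}
\RHomc(\aaa\boxtimes\bbb,\ccc)\cong\RHomc(\aaa,\RHomc(\bbb,\ccc))
\end{equation}
naturally in the locally small cocomplete dg category $\ccc$. Here $\RHomc$ denotes the dg category of cocontinuous quasi-functors.

The main theorem of Lowen and Ramos Gonz\'alez \cite[Thm 1.3]{LRG} solves this universal problem within the class of well generated dg categories: for $\aaa=\DD(\AAA)/\www_{\AAA}$ and $\bbb=\DD(\BBB)/\www_{\BBB}$, the solution is an explicit quotient of $\DD(\AAA\dertp\BBB)$. Its $\infty$-categorical counterpart is Lurie's tensor product of presentable categories \cite[\S4.8.1]{HA}, which has the universal property for all cocomplete $\ccc$. Lurie also constructs a tensor product of arbitrary cocomplete categories. It lives in a larger universe, however, and nothing guarantees that its Hom-sets are small, a difficulty which is familiar from Verdier quotients \cite{CN}. These results therefore leave the problem open for examples as basic as the homotopy category of complexes of abelian groups, or the opposite of $\DD(\mathbb{Z})$, neither of which is well generated \cite[App.~E]{Nee}.

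Recall that $\bbb$ is well generated when it is generated by a perfect set of $\alpha$-small objects, for some regular cardinal $\alpha$. We say that $\bbb$ is \emph{well exhausted} if it is generated by the union of all such sets, where $\alpha$ is allowed to vary. This is the case for the homotopy category of complexes over any Grothendieck category. We first show (Theorem \ref{thmexh}):

\begin{theorem}\label{intro1}
The tensor product of two well exhausted dg categories exists and is well exhausted. Hence the symmetric monoidal structure on well generated dg categories extends to well exhausted ones.
\end{theorem}

This is a fairly formal consequence of the well generated case. Opposite categories require a different argument, based upon a transfinite tower. For these we obtain (Theorem \ref{thmop}):

\begin{theorem}\label{intro2}
Let $\ccc$ be a well generated dg category. Then $\aaa\boxtimes\ccc^{\op}$ exists for every well exhausted dg category $\aaa$. If $\aaa$ is well generated, we have
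\[
\aaa\boxtimes\ccc^{\op}\cong\RHomc(\aaa,\ccc)^{\op}.
\]
\end{theorem}

One would like to remove all hypotheses on the factors. Our main result shows that this is impossible, and says precisely when the hypothesis on one of the factors can be removed. A well generated dg category is \emph{dualisable} if it is a retract, by cocontinuous quasi-functors, of some $\DD(\AAA)$. We prove (Theorem \ref{thmtensorable}, which more generally covers well exhausted $\aaa$):

\begin{theorem}\label{intro3}
There is a locally small cocomplete dg category $\ttt$ such that, for every well generated dg category $\aaa$, the following are equivalent:
\begin{enumerate}
\item $\aaa\boxtimes\bbb$ exists for every locally small cocomplete dg category $\bbb$;
\item $\aaa\boxtimes\ttt$ exists;
\item $\aaa$ is dualisable.
\end{enumerate}
Moreover, every localising subcategory of $\ttt$ which is generated by a set is well generated.
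\end{theorem}

Finally, neither smallness nor perfectness can be omitted from the hypothesis of Theorem \ref{intro1} (Theorem \ref{thmperf} and Corollary \ref{corsharp}):

\begin{theorem}\label{intro4}
Over any nonzero ground ring, there are a well generated dg category $\aaa$ and locally small cocomplete dg categories $\bbb_1$, $\bbb_2$ such that:
\begin{enumerate}
\item $\bbb_1$ is perfectly generated by the shifts of one object;
\item $\bbb_2$ is generated by a class of $\kappa$-small objects, for a single cardinal $\kappa$;
\item neither $\aaa\boxtimes\bbb_1$ nor $\aaa\boxtimes\bbb_2$ exists.
\end{enumerate}
\end{theorem}

In the existence results we prove that Lurie's large tensor product is locally small. In the non-existence results we prove that no locally small category satisfies \eqref{equniv}, which is more than the failure of local smallness for Lurie's construction.

\begin{remarks}\leavevmode
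\begin{enumerate}
\item The result closest to Theorem \ref{intro3} is Efimov's theorem \cite{Efi} that a presentable stable category is dualisable if and only if tensoring with it preserves fully faithful functors between presentable stable categories. Proposition \ref{propsplit} is a variant of that theorem in which the fully faithful functor has a retraction, and we owe the use of glued categories in its proof to Efimov. Amalgamating a proper class of copies to produce large Hom-sets is in the spirit of Freyd's example, as used in \cite{CN}.
\item There is a parallel problem for monads on the category of sets. Their tensor product need not exist, by work of Bowler, Goncharov, Levy and Schr\"oder \cite{BGLS}. We borrow from there the word \emph{tensorable}, and the strategy of disproving existence through free algebras. Theorem \ref{intro2} is analogous to the existence of the tensor product of a continuation monad with a ranked monad \cite{HLPP}. The tower in its proof is modelled on that of Dror and Dwyer \cite{DD}.
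\item The formula in Theorem \ref{intro2} should be compared with the known formula $\aaa\boxtimes\ccc\cong\RHomc(\aaa,\ccc^{\op})^{\op}$ \cite[Prop 4.8.1.17]{HA}, in which both tensor factors are presentable.
\item We do not classify the tensorable dg categories which are not well exhausted. Nor do we know whether $\ccc^{\op}\boxtimes\ccc'^{\op}$ exists for all well generated $\ccc$ and $\ccc'$. It does when both are compactly generated (Corollary \ref{corop}).
\end{enumerate}
\end{remarks}

\section{Cocomplete dg categories}\label{parprel}

We fix a commutative ring $k$ and universes $\fraku\in\frakv$. The word \emph{small} refers to $\fraku$, and all categories are $\frakv$-small. In this section we collect the standard facts that we need.

\subsection{Conventions}
Small dg categories are denoted by $\AAA$, $\BBB$, and $\DD(\AAA)=\RHom(\AAA^{\op},\DD(k))$ is the dg derived category. All other dg categories are pretriangulated and idempotent complete, and we freely identify them with $k$-linear stable $\infty$-categories \cite{Coh,Don}. Thus \emph{functor} means quasi-functor, and limits, colimits and adjoints are homotopy coherent. We write $\bbb(X,Y)$ for Hom complexes. Equalities of morphisms are understood in $H^0(\bbb)$.

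A cocomplete dg category has all small colimits, and a functor preserves these as soon as it preserves small coproducts \cite[Prop 1.4.4.1]{HA}. It is then called \emph{cocontinuous}. We say that $\aaa$ is a \emph{retract} of $\aaa'$ if there are cocontinuous functors $\aaa\to\aaa'\to\aaa$ with composition isomorphic to the identity. The localising subcategory generated by a class $\sss$ is denoted by $\langle\sss\rangle$.

Well generated dg categories are locally small by definition. They are precisely the presentable ones, and precisely those of the form $\DD(\AAA)/\www$ with $\www$ a localising subcategory generated by a small set. One can arrange that the representable modules lie in $\www^{\perp}$. For these facts see \cite[\S\S3.3--3.4]{LRG}. We use ``$\kappa$-compact'' and ``$\kappa$-presentable'' in the sense of \cite{HTT}. Among well generated dg categories and cocontinuous functors, small limits are computed on the underlying categories, and small colimits are the limits of the diagrams of right adjoints \cite[\S5.5.3]{HTT}. If $\aaa$ and $\ccc$ are well generated, so is $\RHomc(\aaa,\ccc)$ \cite[Thm 1.1]{LRG}.

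\subsection{The large tensor product}
Consider all cocomplete dg categories, locally small or not, together with the cocontinuous functors. Applying \cite[\S4.8.1]{HA} and passing to modules over $\DD(k)$, we have the following.
\begin{enumerate}
\item[(F1)] They form a closed symmetric monoidal $\infty$-category with all $\frakv$-small colimits, with unit $\DD(k)$ and internal hom $\RHomc$. We write $\aaa\ltp\bbb$ for the tensor product. It is generated by the objects $A\otimes B$. The operation $-\ltp\bbb$ preserves colimits, and it preserves adjunctions between cocontinuous functors, along with their units and counits.
\item[(F2)] Consider a colimit indexed by a poset in which every small subset has an upper bound. Then every object of the colimit comes from some stage, and the Hom complexes are the colimits of those at the stages.
\item[(F3)] For $\AAA$ small and $\bbb$ cocomplete, we have $\RHomc(\DD(\AAA),\bbb)\cong\RHom(\AAA,\bbb)$. Since $\DD(\AAA)$ is dual to $\DD(\AAA^{\op})$, we also have $\DD(\AAA)\ltp\bbb\cong\RHom(\AAA^{\op},\bbb)$, where $X\otimes B$ is the functor $a\mapsto X(a)\otimes B$. This category is locally small if $\bbb$ is.
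\end{enumerate}

We can now state the universal property \eqref{equniv} precisely.

\begin{definition}\label{deftp}
Let $\aaa$ and $\bbb$ be locally small and cocomplete. Their \emph{tensor product} is a locally small cocomplete dg category $\aaa\boxtimes\bbb$ with a cocontinuous functor $\aaa\ltp\bbb\to\aaa\boxtimes\bbb$ which induces an equivalence on $\RHomc(-,\ccc)$ for every locally small cocomplete $\ccc$.
\end{definition}

If $\aaa\ltp\bbb$ is locally small, then $\aaa\boxtimes\bbb$ exists and equals $\aaa\ltp\bbb$.

\begin{proposition}\label{propquot}
Let $\aaa=\DD(\AAA)/\www$ with $\www$ generated by a small set, and let $\bbb$ be cocomplete. Then
\[
\aaa\ltp\bbb\cong\RHom(\AAA^{\op},\bbb)/\langle\www\otimes\bbb\rangle .
\]
If $\bbb$ is well generated, so is this quotient. In that case, a functor $Z:\AAA^{\op}\to\bbb$ lies in $\langle\www\otimes\bbb\rangle^{\perp}$ if and only if $\bbb(B,Z(-))\in\www^{\perp}$ for all $B$ in a generating set of $\bbb$.
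\end{proposition}

\begin{proof}
The quotient by a localising subcategory is cocomplete, and the quotient functor is cocontinuous \cite[Cor 3.2.11]{Nee}. By (F3) and the universal property of the dg quotient, both sides corepresent the cocontinuous functors on $\DD(\AAA)\ltp\bbb$ which annihilate $\www\otimes\bbb$. If $\bbb$ is well generated, then $\langle\www\otimes\bbb\rangle$ is generated by the objects $W\otimes B$, with $W$ and $B$ in generating sets. So the quotient is well generated \cite[Thm 7.2.1]{Kra10}. The last claim follows from $\Hom(W\otimes B,Z)\cong\Hom(W,\bbb(B,Z(-)))$.
\end{proof}

In particular, on well generated dg categories $\ltp$ agrees with the tensor product of \cite{LRG}.

\section{Well exhausted dg categories}\label{parexh}

In this section we prove Theorem \ref{intro1}. The point is that a well exhausted dg category is a union of well generated subcategories whose inclusions stay fully faithful after tensoring.

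\subsection{Perfect sets and pieces}
Let $\bbb$ be locally small and cocomplete, let $\alpha$ be a small regular cardinal, and let $\sss$ be a small set of objects, closed under shifts. A morphism $f$ is \emph{$\sss$-null} if $H^0(\bbb)(S,f)=0$ for all $S\in\sss$. The set $\sss$ is \emph{perfect} if coproducts of $\sss$-null morphisms are $\sss$-null. An object $S$ is \emph{$\alpha$-small} if every morphism from $S$ to a coproduct factors through a subcoproduct with fewer than $\alpha$ terms. By \cite{Kra01}, $\bbb$ is $\alpha$-compactly generated if and only if it is generated by a perfect set of $\alpha$-small objects.

\begin{definition}
An \emph{$\alpha$-piece} of $\bbb$ is a localising subcategory generated by a perfect set of $\alpha$-small objects of $\bbb$. A \emph{piece} is an $\alpha$-piece for some $\alpha$. We say that $\bbb$ is \emph{well exhausted} (resp.\ \emph{$\alpha$-exhausted}) if it is generated by its pieces (resp.\ its $\alpha$-pieces).
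\end{definition}

A small union of perfect sets is perfect. Hence any small family of pieces is contained in a piece, and the union of all pieces is a localising subcategory. Thus a well exhausted dg category is the union of its pieces. The same holds with $\alpha$ fixed.

\begin{lemma}\label{lempiece}
A localising subcategory $\bbb_0\subseteq\bbb$ is an $\alpha$-piece if and only if it is $\alpha$-compactly generated and the inclusion has a cocontinuous right adjoint. In particular, every piece is a retract of $\bbb$.
\end{lemma}

\begin{proof}
Let $\bbb_0=\langle\sss\rangle$ be an $\alpha$-piece. Then $\sss$ is also a perfect set of $\alpha$-small objects of $\bbb_0$. So $\bbb_0$ is $\alpha$-compactly generated, and the inclusion has a right adjoint $r$. An object lies in $\Kern(r)=\sss^{\perp}$ if and only if its identity is $\sss$-null, so $\Kern(r)$ is closed under coproducts. Taking coproducts of the triangles $rX\to X\to X'$, with $X'\in\Kern(r)$, we see that $r$ is cocontinuous.

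Conversely, suppose that $r$ is cocontinuous, and let $\sss$ be a perfect generating set of $\alpha$-small objects of $\bbb_0$. For $S\in\sss$ we have $\bbb(S,\coprod X_i)\cong\bbb_0(S,\coprod rX_i)$, and $f$ is $\sss$-null if and only if $rf$ is. Hence $\sss$ is a perfect set of $\alpha$-small objects of $\bbb$.
\end{proof}

\begin{example}
Let $\mathcal{G}$ be a $k$-linear Grothendieck category. The dg category of complexes over $\mathcal{G}$, whose $H^0$ is the homotopy category, is well exhausted. For module categories this is \cite[Lem 3.3]{Sto}, and the argument carries over as follows. Given a complex $Y$, let $\sss$ be a set of representatives of the shifts of quotients of $Y$. If the complex $Y$ is $\alpha$-presentable, these objects are $\alpha$-small. Since coproducts embed in products in $\mathcal{G}$, a chain map $f:S\to\coprod Z_i$ factors through the coproduct of the images of its components $f_i$. For $S\in\sss$ these images lie in $\sss$, so $\sss$ is perfect.

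For $\mathcal{G}=\mathsf{Mod}(R)$, this category is well generated only when $R$ is pure semisimple \cite[Prop 2.6]{Sto}.
\end{example}

\subsection{The tensor product of well exhausted dg categories}

\begin{lemma}\label{lemunion}
Let $\aaa$ be well exhausted and $\bbb$ cocomplete. For every piece $\aaa_0$ of $\aaa$, the functor $\aaa_0\ltp\bbb\to\aaa\ltp\bbb$ is fully faithful with a cocontinuous right adjoint. The category $\aaa\ltp\bbb$ is the union of these subcategories. In particular, it is locally small if they all are.
\end{lemma}

\begin{proof}
By Lemma \ref{lempiece}, the inclusion $\aaa_0\to\aaa$ has a cocontinuous right adjoint, and the unit is invertible. By (F1) the same holds after applying $-\ltp\bbb$. By (F2), $\aaa$ is the colimit of its pieces, so $\aaa\ltp\bbb=\colim\,\aaa_0\ltp\bbb$. A second application of (F2) finishes the proof.
\end{proof}

\begin{theorem}\label{thmexh}
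Let $\aaa$ and $\bbb$ be well exhausted dg categories.
\begin{enumerate}
\item The category $\aaa\ltp\bbb$ is locally small and well exhausted. Thus $\aaa\boxtimes\bbb$ exists. It is the union of the pieces $\aaa_0\boxtimes\bbb_0$, where $\aaa_0$ and $\bbb_0$ run through the pieces of $\aaa$ and $\bbb$.
\item If $\aaa$ and $\bbb$ are $\alpha$-exhausted, so is $\aaa\boxtimes\bbb$.
\item If $\aaa$ is well generated, then $\RHomc(\aaa,\bbb)$ is well exhausted.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lemunion} in each variable. It shows that $\aaa\ltp\bbb$ is the directed union of the well generated full subcategories $\aaa_0\boxtimes\bbb_0$, and that their inclusions have cocontinuous right adjoints. With Lemma \ref{lempiece} this gives (1). For (2), use in addition that $\boxtimes$ preserves $\alpha$-compact generation \cite[Thm 1.4]{LRG}.

For (3), a cocontinuous functor $\aaa\to\bbb$ sends a generating set, hence all of $\aaa$, into some piece $\bbb_0$. So $\RHomc(\aaa,\bbb)$ is the union of the well generated full subcategories $\RHomc(\aaa,\bbb_0)$. Composition with the right adjoint $\bbb\to\bbb_0$ is a cocontinuous right adjoint to the inclusion of $\RHomc(\aaa,\bbb_0)$, which is therefore a piece.
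\end{proof}

Since $\DD(k)$ is well exhausted, Theorem \ref{intro1} follows.

\section{Opposites of well generated dg categories}\label{parop}

When $\bbb=\ccc^{\op}$, the localising subcategory in Proposition \ref{propquot} becomes a colocalising subcategory of a well generated category, that is, a triangulated subcategory closed under products. It is given by a class of generators, so it is not clear a priori that the quotient has small Hom-sets. We identify it as an orthogonal in \S\ref{partower}, and deduce Theorem \ref{intro2} in \S\ref{paroptp}.

\subsection{A transfinite tower}\label{partower}

\begin{proposition}\label{proptower}
Let $F:\mmm\to\ccc$ be a cocontinuous functor between well generated dg categories, with right adjoint $R$ and kernel $\nnn$. Then $\nnn^{\perp}$ is the smallest colocalising subcategory $\kkk$ of $\mmm$ which contains $R(\ccc)$.
\end{proposition}

\begin{proof}
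Clearly $\kkk\subseteq\nnn^{\perp}$. Given $X\in\nnn^{\perp}$, define an inverse system indexed by the small ordinals by
\[
Y_0=X,\qquad Y_{\beta+1}=\fib(Y_\beta\to RFY_\beta),\qquad Y_\lambda=\lim_{\beta<\lambda}Y_\beta\quad(\lambda\text{ a limit}).
\]
As $\kkk$ is closed under small limits, induction shows that $\cone(Y_\beta\to X)\in\kkk$. In particular $Y_\beta\in\nnn^{\perp}$ for all $\beta$. It suffices to find $\lambda$ with $Y_\lambda=0$.

Call a morphism $u$ \emph{$F$-null} if $Fu=0$. Since $FY_\beta\to FRFY_\beta$ is a split monomorphism, $Y_{\beta+1}\to Y_\beta$ is $F$-null. Choose a regular cardinal $\kappa$ such that $\mmm$ is $\kappa$-presentable and $F$ preserves $\kappa$-compact objects. Let $\ppp$ be a small set of representatives of the $\kappa$-compact objects of $\mmm$. We have:
\begin{itemize}
\item[$(\ast)$] Every $F$-null morphism $P\to Y$ with $P\in\ppp$ factors through an $F$-null morphism $P\to P'$ with $P'\in\ppp$.
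\end{itemize}
Indeed, write $Y$ as a $\kappa$-filtered colimit of objects $P_j\in\ppp$. The morphism factors through some $P_j$. As $FP$ is $\kappa$-compact and $FY=\colim FP_j$, it becomes $F$-null at a later stage.

We claim that for every $\beta$ there is $\beta'>\beta$ such that $Y_{\beta'}\to Y_\beta$ is $\ppp$-null. Let $T_0$ be the small set of pairs $(P,g)$ with $P\in\ppp$ and $g\in H^0\mmm(P,Y_\beta)$. Let $T_{\gamma+1}$ consist of the pairs $(P,g'u)$ with $(P',g')\in T_\gamma$ and $u:P\to P'$ an $F$-null morphism. At limit ordinals, take intersections. This is a decreasing chain of subsets of $T_0$, so $T_{\delta+1}=T_\delta$ for some small ordinal $\delta>0$.

If $g:P\to Y_\beta$ factors through $Y_{\beta+\gamma}$, then $(P,g)\in T_\gamma$. This follows by induction on $\gamma$. The limit step is clear. For the successor step, apply $(\ast)$ to the $F$-null composite $P\to Y_{\beta+\gamma+1}\to Y_{\beta+\gamma}$, and then the induction hypothesis to $P'\to Y_{\beta+\gamma}\to Y_\beta$.

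Now let $(P,g)\in T_\delta$. Using $T_\delta=T_{\delta+1}$ repeatedly, we find a sequence of $F$-null morphisms $P=P_0\to P_1\to\cdots$ with compatible morphisms to $Y_\beta$. So $g$ factors through the homotopy colimit $P_\infty$ of the sequence. The object $FP_\infty$ is the homotopy colimit of a sequence of zero morphisms, so $P_\infty\in\nnn$. As $Y_\beta\in\nnn^{\perp}$, we get $g=0$. This proves the claim, with $\beta'=\beta+\delta$.

Choose $\beta_0<\beta_1<\cdots$ such that every $Y_{\beta_{n+1}}\to Y_{\beta_n}$ is $\ppp$-null, and put $\lambda=\sup_n\beta_n$. By cofinality, $Y_\lambda=\lim_nY_{\beta_n}$. For $P\in\ppp$, the towers $H^{*}\mmm(P,Y_{\beta_n})$ have zero transition maps, so the Milnor sequence gives $H^{*}\mmm(P,Y_\lambda)=0$. Hence $Y_\lambda=0$.
\end{proof}

\subsection{The tensor product with an opposite category}\label{paroptp}

\begin{theorem}\label{thmop}
Let $\ccc$ be a well generated dg category. For $\aaa$ well generated, we have $\aaa\ltp\ccc^{\op}\cong\RHomc(\aaa,\ccc)^{\op}$. For $\aaa$ well exhausted, $\aaa\ltp\ccc^{\op}$ is locally small, so that $\aaa\boxtimes\ccc^{\op}$ exists.
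\end{theorem}

\begin{proof}
Note that $\ccc^{\op}$ is cocomplete, because $\ccc$ has products. By Lemma \ref{lemunion} it suffices to prove the first statement. Write $\aaa=\DD(\AAA)/\www$. Taking the coproduct of a generating set, we may assume that $\www=\langle W\rangle$ for one object $W$. Put
\[
\mmm=\RHom(\AAA,\ccc)\cong\RHomc(\DD(\AAA),\ccc),
\]
and let $F:\mmm\to\ccc$ be evaluation at $W$, that is, $FM=W\dertp_{\AAA}M$. This is a cocontinuous functor with kernel $\nnn=\RHomc(\aaa,\ccc)$. Its right adjoint $R$ sends $C$ to the functor whose value at $a$ is the cotensor of $C$ by the complex $W(a)$.

Tensors in $\ccc^{\op}$ are cotensors in $\ccc$. So under the identification $\RHom(\AAA^{\op},\ccc^{\op})\cong\mmm^{\op}$, the object $W\otimes C$ corresponds to $RC$. By Proposition \ref{proptower}, $\langle\www\otimes\ccc^{\op}\rangle$ corresponds to $(\nnn^{\perp})^{\op}$. Proposition \ref{propquot} now gives
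\[
\aaa\ltp\ccc^{\op}\cong(\mmm/\nnn^{\perp})^{\op}.
\]
Finally, $\nnn$ is a well generated localising subcategory of $\mmm$. Its inclusion therefore has a right adjoint, which induces $\mmm/\nnn^{\perp}\cong\nnn$.
\end{proof}

This allows us to enlarge the monoidal category of Theorem \ref{intro1} once more.

\begin{corollary}\label{corop}
We have $\DD(k)^{\op}\ltp\DD(k)^{\op}=0$. Consequently, the dg categories
\[
\aaa\times(\aaa'\boxtimes\DD(k)^{\op}),\qquad\aaa,\aaa'\text{ well exhausted},
\]
are locally small and closed under $\boxtimes$. They include the opposites of all compactly generated dg categories.
\end{corollary}

\begin{proof}
We use an Eckmann--Hilton argument. The injective cogenerator $I=\Hom_{\mathbb{Z}}(k,\mathbb{Q}/\mathbb{Z})$ generates $\DD(k)^{\op}$, as one sees from injective resolutions. The diagonal $I\to I^{\N}/I^{(\N)}$ is injective, so it has a retraction. In $\DD(k)^{\op}$ this gives a morphism $\tau:I\to\coprod_{\N}I$ with $\nabla\tau=1$ and $p_n\tau=0$ for all $n$, where $\nabla$ is the codiagonal and the $p_n$ are the projections.

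Let $\rho:\coprod_{n,m}I\otimes I\to I\otimes I$ be the identity on the summands with $n<m$ and zero on the others. Since $(\nabla-\sum_{m\le n}p_m)\tau=1$ for each $n$, we have $\rho(1\otimes\tau)=\nabla\otimes1$, and so $\rho(\tau\otimes\tau)=1$. Since $\sum_{n<m}p_n\tau=0$ for each $m$, we have $\rho(\tau\otimes1)=0$, and so $\rho(\tau\otimes\tau)=0$. Thus the generator $I\otimes I$ vanishes.

Finite products of cocomplete dg categories are also coproducts, so $\ltp$ distributes over them. They also preserve the property of being well exhausted. The second claim now follows from Theorems \ref{thmexh} and \ref{thmop}. For the last one, Theorem \ref{thmop} gives $\DD(\AAA)^{\op}\cong\DD(\AAA^{\op})\boxtimes\DD(k)^{\op}$.
\end{proof}

\section{Tensorable dg categories}\label{partensorable}

In this section we prove Theorem \ref{intro3}. For a non-dualisable $\aaa$, we construct in \S\ref{parsplit} an inclusion which acquires a new morphism after tensoring with $\aaa$. In \S\ref{paramalg} we amalgamate a large set of copies of this inclusion.

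\begin{definition}
A locally small cocomplete dg category $\aaa$ is \emph{tensorable} if $\aaa\boxtimes\bbb$ exists for every locally small cocomplete $\bbb$. A well generated dg category is \emph{dualisable} if it is a retract of some $\DD(\AAA)$.
\end{definition}

The second notion agrees with dualisability for the monoidal structure \cite[\S D.7]{SAG}, but we only use the definition just given. To lighten the notation, we write $i$ for a functor of the form $\aaa\ltp i$.

\subsection{A split inclusion which does not remain full}\label{parsplit}

\begin{proposition}\label{propsplit}
Let $\aaa$ be well generated and not dualisable. There are well generated dg categories $\eee_0$ and $\eee$, cocontinuous functors $i:\eee_0\to\eee$ and $\pi:\eee\to\eee_0$, and objects $u,v\in\aaa\boxtimes\eee_0$, such that $i$ is fully faithful, $\pi i\cong\id$, and
\[
H^0(\aaa\boxtimes\eee_0)(u,v)=0,\qquad H^0(\aaa\boxtimes\eee)(iu,iv)\neq0 .
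\]
\end{proposition}

\begin{proof}
Write $\aaa=\DD(\AAA)/\www$, with the representable modules $h_a$ in $\www^{\perp}$. Let $L:\DD(\AAA)\to\aaa$ be the quotient functor.

Suppose that $\www$ is closed under products. Since $\www^{\perp}$ is too, $L$ preserves products, hence limits. Being accessible, it has a left adjoint $\ell$ \cite[Cor 5.5.2.9]{HTT}. As the right adjoint of $L$ is fully faithful, so is $\ell$. Thus $L\ell\cong\id$ and $\aaa$ is dualisable, contrary to the hypothesis. We can therefore choose a small family $(X_j)_{j\in J}$ in $\www$ and a triangle
\[
S\lra\prod_jX_j\lra Q\qquad\text{with }S\in\www\text{ and }0\neq Q\in\www^{\perp}.
\]

Let $\eee$ be the dg category of triples $Z=(V,(C_j)_j,M)$, with $V,C_j\in\DD(k)$ and $M\in\DD(\AAA^{\op})$, equipped with morphisms
\[
V\lra C_j\lra X_j\dertp_{\AAA}M\qquad(j\in J).
\]
Formally, $\eee$ is the pullback of a product of arrow categories of $\DD(k)$ along a cocontinuous functor defined on $\DD(k)\times\DD(k)^J\times\DD(\AAA^{\op})$. So it is well generated, and its colimits are computed componentwise. The complex $\eee(Z,Z')$ is the fibre of the map
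\begin{multline*}
\Hom(V,V')\oplus\prod_j\Hom(C_j,C'_j)\oplus\Hom(M,M')\\
\lra\prod_j\Hom(V,C'_j)\oplus\prod_j\Hom(C_j,X_j\dertp_{\AAA}M')
\end{multline*}
given by the commutators with the structure morphisms. Put
\[
\eee_0=\DD(k)\times\DD(\AAA^{\op}),\qquad i(V,M)=(V,0,M),\qquad\pi(V,(C_j),M)=(V,M).
\]
The description of the Hom complexes shows that $i$ is fully faithful.

Consider the following objects of $\eee$: $x=(k,0,0)$; the object $c_j$ whose only nonzero component is $C_j=k$; and $m_b=(0,0,\AAA(b,-))$ for $b\in\AAA$. We have
\begin{equation}\label{eqcorep}
\begin{gathered}
\eee(x,Z)=\fib\Bigl(V\to\prod_jC_j\Bigr),\qquad\eee(c_j,Z)=\fib\bigl(C_j\to X_j\dertp_{\AAA}M\bigr),\\
\eee(m_b,Z)=M(b).
\end{gathered}
\end{equation}
These complexes all vanish only if $Z=0$, so the listed objects generate $\eee$.

We compute in $\aaa\boxtimes\eee$ by means of Proposition \ref{propquot}. Let $\Delta:\AAA^{\op}\to\DD(\AAA^{\op})$ be the Yoneda functor $a\mapsto\AAA(a,-)$, so that $X_j\dertp_{\AAA}\Delta\cong X_j$. Let $v\in\aaa\boxtimes\eee_0$ be the object represented by $(0,\Delta)$. Consider the functors $\AAA^{\op}\to\eee$ given by
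\[
Z_0=(0,0,\Delta),\qquad Z_1=(S,(X_j)_j,\Delta).
\]
The structure morphisms of $Z_1$ are the components $S\to X_j$ and the identities of the $X_j$. The functor $Z_0$ represents $iv$.

The cone of the evident morphism $Z_0\to Z_1$ is $(S,(X_j)_j,0)$. This is an extension of $S\otimes x$ by $\coprod_jX_j\otimes c_j$, so it lies in $\langle\www\otimes\eee\rangle$. Thus $Z_1$ also represents $iv$. By \eqref{eqcorep},
\[
\eee(x,Z_1(-))=Q[-1],\qquad\eee(c_j,Z_1(-))=0,\qquad\eee(m_b,Z_1(-))=h_b .
\]
All of these lie in $\www^{\perp}$, so $Z_1\in\langle\www\otimes\eee\rangle^{\perp}$. It follows that
\[
(\aaa\boxtimes\eee)(h_a\otimes x,iv)\cong\eee(x,Z_1(a))=Q(a)[-1].
\]
Choose $a$ such that $Q(a)\neq0$. For a suitable shift $u$ of $h_a\otimes(k,0)$, we get $H^0(\aaa\boxtimes\eee)(iu,iv)\neq0$. On the other hand, $u$ and $v$ lie in different factors of $\aaa\boxtimes\eee_0\cong\aaa\times(\aaa\boxtimes\DD(\AAA^{\op}))$, so there are no nonzero morphisms between them.
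\end{proof}

\subsection{Amalgamation}\label{paramalg}
Following \cite{Sto}, a locally small cocomplete dg category is \emph{locally well generated} if every localising subcategory generated by a small set is well generated. By \cite[Thm 7.2.1]{Kra10}, it suffices that every small set of objects lies in a well generated localising subcategory.

\begin{proposition}\label{propamalg}
Let $\aaa$ be well generated and not dualisable. There is a locally well generated dg category $\bbb_{\aaa}$, generated by $\kappa$-small objects for some small cardinal $\kappa$, with the following property. If $\aaa'$ and $\bbb'$ are locally small and cocomplete, $\aaa$ is a retract of $\aaa'$, and $\bbb_{\aaa}$ is a retract of $\bbb'$, then $\aaa'\boxtimes\bbb'$ does not exist.
\end{proposition}

\begin{proof}
Take $i$, $\pi$, $u$, $v$ as in Proposition \ref{propsplit}, and let $r$ be the right adjoint of $i$. For a small subset $\Lambda\subseteq\fraku$, let $\bbb_\Lambda$ be the colimit, among well generated dg categories, of $\Lambda$ copies of $i$ with common source $\eee_0$. Computing it as a limit of right adjoints, we see that an object of $\bbb_\Lambda$ consists of $Y\in\eee_0$ and objects $Z_\xi\in\eee$, for $\xi\in\Lambda$, with isomorphisms $rZ_\xi\cong Y$.

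For $\Lambda\subseteq\Lambda'$, the canonical functor $\bbb_\Lambda\to\bbb_{\Lambda'}$ is left adjoint to the functor which forgets the components outside $\Lambda$. We have $ri\cong\id$, and for an object $(Y',(Z'_\xi))$ we have $\eee(iY,Z'_\xi)\cong\eee_0(Y,Y')$. So the left adjoint is obtained by putting $Z_\xi=iY$ for $\xi\in\Lambda'\setminus\Lambda$. In particular, it is fully faithful. Define
\[
\bbb_{\aaa}=\colim_\Lambda\bbb_\Lambda .
\]
By (F2), this is the union of the full localising subcategories $\bbb_\Lambda$, and every small set of objects lies in one of them. So $\bbb_{\aaa}$ is locally small and locally well generated.

Choose $\kappa$ such that $\eee_0$ and $\eee$ are $\kappa$-presentable and $i$ preserves $\kappa$-compact objects. Then the $\bbb_\Lambda$ are $\kappa$-presentable, and the functors between them preserve $\kappa$-compact objects \cite[\S5.5.7]{HTT}. The $\kappa$-compact objects of the $\bbb_\Lambda$ are therefore $\kappa$-small in $\bbb_{\aaa}$, and they generate it.

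By construction, we have cocontinuous functors $\iota:\eee_0\to\bbb_{\aaa}$ and $\iota_\xi:\eee\to\bbb_{\aaa}$, for $\xi\in\fraku$, with isomorphisms $\iota_\xi i\cong\iota$. The two functors $\id,\,i\pi:\eee\to\eee$ both restrict to $i$ on $\eee_0$. Hence for each $\xi$ the universal property gives a cocontinuous functor $\rho_\xi:\bbb_{\aaa}\to\eee$ with
\[
\rho_\xi\iota_\xi\cong\id,\qquad\rho_\xi\iota_\eta\cong i\pi\quad(\eta\neq\xi).
\]
Choose a nonzero morphism $f:iu\to iv$ in $\aaa\boxtimes\eee$. We have $\pi(f)=0$, because there are no nonzero morphisms from $u$ to $v$. The morphisms
\[
f_\xi=\iota_\xi(f):\iota u\lra\iota v\qquad(\xi\in\fraku)
\]
in $\aaa\ltp\bbb_{\aaa}$ thus satisfy $\rho_\xi(f_\xi)\neq0$, and $\rho_\xi(f_\eta)=0$ for $\eta\neq\xi$.

Now consider $\aaa'$ and $\bbb'$ as in the statement. Let $f'_\xi$ be the image of $f_\xi$ in $\aaa'\ltp\bbb'$. Let $\rho'_\xi:\aaa'\ltp\bbb'\to\aaa\boxtimes\eee$ be the composition of the retraction onto $\aaa\ltp\bbb_{\aaa}$ with $\rho_\xi$. Again $\rho'_\xi(f'_\eta)$ is nonzero precisely when $\eta=\xi$. Suppose that $\aaa'\boxtimes\bbb'$ exists. As $\aaa\boxtimes\eee$ is locally small, every $\rho'_\xi$ factors through it. So the images of the $f'_\xi$ are pairwise distinct elements of a single Hom-set of $H^0(\aaa'\boxtimes\bbb')$. They are indexed by $\fraku$, which contradicts local smallness.
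\end{proof}

\subsection{The classification}
Up to equivalence, the non-dualisable well generated dg categories $\aaa$ form a $\frakv$-small set. Let $\ttt$ be the full subcategory of the product of the corresponding categories $\bbb_{\aaa}$ consisting of the families with small support. It is locally small and cocomplete, and each $\bbb_{\aaa}$ is a retract of it. It is locally well generated, since small products of well generated dg categories are well generated.

\begin{theorem}\label{thmtensorable}
For a well exhausted dg category $\aaa$, the following are equivalent:
\begin{enumerate}
\item $\aaa$ is tensorable;
\item $\aaa\boxtimes\ttt$ exists;
\item every piece of $\aaa$ is dualisable;
\item $\aaa\ltp\bbb$ is locally small for every locally small cocomplete $\bbb$.
\end{enumerate}
If $\aaa$ is well generated, these conditions hold if and only if $\aaa$ is dualisable.
\end{theorem}

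\begin{proof}
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are immediate. Every piece is a retract of $\aaa$ by Lemma \ref{lempiece}, so Proposition \ref{propamalg} gives $(2)\Rightarrow(3)$.

Assume (3), and let $\aaa_0$ be a piece. It is a retract of some $\DD(\AAA)$. By (F3), $\aaa_0\ltp\bbb$ is a retract of the locally small category $\RHom(\AAA^{\op},\bbb)$, so it is locally small. Now (4) follows from Lemma \ref{lemunion}.

If $\aaa$ is well generated, it is one of its own pieces, and all the others are retracts of it. This proves the last claim.
\end{proof}

\section{A perfectly generated counterexample}\label{parperf}

The counterexamples of \S\ref{partensorable} use a large set of generators. We now show that the tensor product can fail to exist when the second factor has one generator and satisfies Brown representability. We assume that $k\neq0$, and we fix a quotient field $K=k/\mathfrak{m}$ by a maximal ideal. The dual of a $K$-vector space $V$ is denoted by $V^{*}$.

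\subsection{The perfectly generated factor}
Put $R=K[t]$ and $E=K[t,t^{-1}]/K[t]$. For an $R$-module $N$, consider $N^{\N}$ as a module over $R^{\N}$. Let $\sigma(N)$ be its localisation at the multiplicative set of all sequences $(t^{f(n)})_n$ with $f:\N\to\N$. Regarding $\sigma(N)$ as a $K$-vector space, define the $R$-module
\[
\varphi(N)=\sigma(N)^{**}\otimes_KE .
\]
The functor $\varphi$ is $K$-linear and exact. Its values are $t$-power torsion modules. It also vanishes on such modules, because $\sigma$ does. Applying $\varphi$ termwise to complexes, we obtain a functor $\Phi:\DD(R)\to\DD(R)$ with $H^n\Phi X=\varphi(H^nX)$. In particular, $\Phi^2=0$.

Let $\bbb_1$ be the dg category of pairs $(X,\theta)$ with $X\in\DD(R)$ and $\theta:\Phi X\to X$. Its Hom complexes are
\begin{equation}\label{eqalg}
\bbb_1((X,\theta),(X',\theta'))=\fib\bigl(\Hom(X,X')\lra\Hom(\Phi X,X')\bigr),
\end{equation}
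where the map is $g\mapsto\theta'\Phi(g)-g\theta$. This category is pretriangulated and locally small, and the forgetful functor $U:\bbb_1\to\DD(R)$ is conservative.

\begin{proposition}\label{propperf}
The dg category $\bbb_1$ is cocomplete, and it is generated by a perfect set consisting of the shifts of one object. It satisfies Brown representability and has small products, and $U$ preserves and reflects these.
\end{proposition}

\begin{proof}
For $X\in\DD(R)$, let $FX$ be the object $X\oplus\Phi X$, with the inclusion of $\Phi(X\oplus\Phi X)=\Phi X$ as its structure morphism. By \eqref{eqalg}, $F$ is left adjoint to $U$. In particular, $F(\coprod X_i)$ is a coproduct of the $FX_i$.

For $Y=(X,\theta)$, the counit $FX\to Y$ has underlying morphism $(1,\theta)$. Its fibre has underlying object $\Phi X$, on which $\Phi$ vanishes. So we have a triangle
\[
F\Phi X\lra FX\lra Y,
\]
whose first morphism is $(-\theta,1):\Phi X\to X\oplus\Phi X$ on underlying objects. It follows that a small family $Y_i=(X_i,\theta_i)$ has a coproduct, which fits in a triangle
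\[
F\Bigl(\coprod\Phi X_i\Bigr)\lra F\Bigl(\coprod X_i\Bigr)\overset{\varepsilon}{\lra}\coprod Y_i .
\]
Here $\varepsilon$ is the coproduct of the counits. On underlying objects, the first morphism is $\coprod\Phi X_i\to\coprod X_i\oplus\Phi(\coprod X_i)$, and its second component is the canonical one. This component is injective on cohomology: for any modules $N_i$, the map $\bigoplus\varphi(N_i)\to\varphi(\bigoplus N_i)$ is injective, as one sees by composing with the projections. Therefore $U\varepsilon$ is surjective on cohomology.

Let $\sss$ be the set of shifts of $FR$. Then $\sss^{\perp}=0$, and a morphism $g$ is $\sss$-null if and only if $H^{*}(Ug)=0$. Let $g_i:Y_i\to Y'_i$ be $\sss$-null morphisms, and put $h=\coprod Ug_i$. Then $H^{*}(h)=0$, so
\[
H^{*}(UFh)=H^{*}(h)\oplus\varphi(H^{*}(h))=0 .
\]
Since $(\coprod g_i)\,\varepsilon=\varepsilon'\,F(h)$ and $U\varepsilon$ is surjective on cohomology, $\coprod g_i$ is $\sss$-null. So $\sss$ is perfect.

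By Krause's theorem \cite{Kra02}, a triangulated category with coproducts and a perfect set $\sss$ with $\sss^{\perp}=0$ equals $\langle\sss\rangle$ and satisfies Brown representability. In particular, it has products. The last claim holds because $U$ is a conservative right adjoint.
\end{proof}

\subsection{The well generated factor}
Let $\mathbb{T}$ be the set of finite sequences of natural numbers, where $s\le s'$ if $s'$ extends $s$. We write $\emptyset$ for the empty sequence, and $sn$ for $s$ followed by $n$. A \emph{presheaf} with values in a dg category $\bbb$ is a functor $N:\mathbb{T}\to\bbb$. If $\bbb$ has products, we call $N$ a \emph{sheaf} when
\[
N(s)\lra\prod_{n\in\N}N(sn)
\]
is an isomorphism for every $s$. We write $\mathsf{Sh}(\bbb)$ for the dg category of sheaves. One may think of sheaves on the Baire space $\N^{\N}$, evaluated on the basic open sets.

Let $h_s$ be the $\DD(k)$-valued presheaf with value $k$ at the extensions of $s$ and $0$ elsewhere. Let $\aaa$ be the quotient of the category of $\DD(k)$-valued presheaves by the localising subcategory generated by the cones of the morphisms $\coprod_nh_{sn}\to h_s$. Then $\aaa$ is well generated. By (F3), evaluation at the objects $h_s$ gives
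\begin{equation}\label{eqsh}
\RHomc(\aaa,\bbb^{\op})^{\op}\cong\mathsf{Sh}(\bbb)
\end{equation}
for every $\bbb$ with products.

For $p\in\N^{\N}$, the \emph{stalk} $N_p$ of a presheaf is the colimit of $N(s)$ over the initial segments $s$ of $p$. For values in $\DD(R)$, the stalk functor has a right adjoint $p_{*}$. The presheaf $p_{*}X$ has value $X$ at the initial segments of $p$ and $0$ elsewhere. It is a sheaf.

\subsection{Non-existence of the tensor product}

\begin{theorem}\label{thmperf}
The tensor product $\aaa\boxtimes\bbb_1$ does not exist.
\end{theorem}

\begin{proof}
Suppose that it does. We construct a free sheaf, compute its stalks, and obtain a contradiction from a count of dimensions.

\emph{Step 1: a free sheaf.} The functor $Y\mapsto\bbb_1(-,Y)$ gives an equivalence $\bbb_1\cong\RHomc(\bbb_1,\DD(k)^{\op})^{\op}$. It is fully faithful by the Yoneda lemma, and essentially surjective by Brown representability, applied to $H^0$ of a functor on the right hand side. So the universal property for $\ccc=\DD(k)^{\op}$, together with \eqref{eqsh}, gives
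\[
\RHomc(\aaa\boxtimes\bbb_1,\DD(k)^{\op})^{\op}\cong\mathsf{Sh}(\bbb_1).
\]
The left hand side consists of the functors $H:(\aaa\boxtimes\bbb_1)^{\op}\to\DD(k)$ which turn coproducts into products. The sheaf $N$ corresponding to $H$ satisfies $\bbb_1(Y,N(s))\cong H(h_s\otimes Y)$.

Since $\aaa\boxtimes\bbb_1$ is locally small, the functor represented by $h_\emptyset\otimes FE$ is such an $H$. Write the corresponding sheaf as $(Z,\theta)$, where $Z\in\mathsf{Sh}(\DD(R))$ and $\theta:\Phi Z\to Z$ is a morphism of presheaves. By the Yoneda lemma, there is a morphism $\eta:E\to Z(\emptyset)$ which induces a quasi-isomorphism
\begin{equation}\label{eqfree}
\Hom((Z,\theta),N)\lra\Hom(E,UN(\emptyset))
\end{equation}
for every $N\in\mathsf{Sh}(\bbb_1)$.

\emph{Step 2: its stalks.} This is a form of Lambek's lemma on initial algebras. For $p\in\N^{\N}$ and $X\in\DD(R)$, take for $N$ the sheaf $p_{*}X$ with zero structure morphism. By \eqref{eqalg}, the map \eqref{eqfree} becomes
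\[
\Hom(\cone(\theta_p),X)\lra\Hom(E,X).
\]
As $X$ is arbitrary, $\eta$ induces an isomorphism $E\cong\cone(\theta_p)$. So, regarding $E$ as a constant presheaf, the morphism $(\eta,\theta):E\oplus\Phi Z\to Z$ is an isomorphism on all stalks.

Now pass to $H^0$. Put $z(s)=H^0Z(s)$, so that $z(s)\cong\prod_nz(sn)$. Define a presheaf of $K$-vector spaces by
\[
P(s)=K\oplus\sigma(z(s))^{**}.
\]
We have obtained a morphism of presheaves of $R$-modules
\[
\psi:P\otimes_KE\lra z
\]
which is bijective on stalks.

\emph{Step 3: the contradiction.} For each $n$, the module $z(\emptyset)$ is the product of the $z(s)$ over all sequences $s=(s_0,\dots,s_n)$ of length $n+1$. For $v\in P(\emptyset)$, let $j_n(v)\in z(\emptyset)$ be the element with components
\[
j_n(v)|_s=\psi\bigl(v|_s\otimes t^{-s_n-1}\bigr).
\]
Let $j(v)\in\sigma(z(\emptyset))$ be the class of the sequence $(j_n(v))_n$. The map $j$ is $K$-linear.

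Suppose that $j(v)|_s=0$ for some $s$, of length $n$ say. Then there is $f:\N\to\N$ with $t^{f(m)}j_m(v)|_s=0$ for all $m$. Take $m=n$, and restrict to the sequence $s'$ obtained by appending $f(n)$ to $s$. This gives $\psi(v|_{s'}\otimes t^{-1})=0$. Choose $p\in\N^{\N}$ extending $s'$. As $\psi_p$ is injective and $t^{-1}\neq0$ in $E$, the germ $v_p$ vanishes. So $v$ restricts to zero on some initial segment of $p$.

Call a subspace $M\subseteq P(\emptyset)$ \emph{faithful} if $M\to P(s)$ is injective for every $s$. We have just shown that, for faithful $M$, the composition of $j|_M$ with the restriction to $\sigma(z(s))$ is injective for every $s$. Double duals preserve injections. Hence the subspace
\[
\Gamma(M)=K\oplus j(M)^{**}\subseteq K\oplus\sigma(z(\emptyset))^{**}=P(\emptyset)
\]
is again faithful, and $\Gamma(M)\cong K\oplus M^{**}$.

Put $M_0=0$ and $M_{\beta+1}=\Gamma(M_\beta)$, and take unions at limit ordinals. Since $\Gamma$ preserves inclusions, this is an increasing chain of faithful subspaces of $P(\emptyset)$. It becomes stationary, which gives a vector space $M$ with $M\cong K\oplus M^{**}$. This is impossible if $M$ is finite dimensional. It is also impossible if $M$ is infinite dimensional, because then $\dim M^{**}>\dim M$.
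\end{proof}

\begin{corollary}\label{corsharp}
There is a locally well generated dg category $\bbb_2$, generated by $\kappa$-small objects for some small cardinal $\kappa$, such that $\aaa\boxtimes\bbb_2$ does not exist.
\end{corollary}

\begin{proof}
By Theorems \ref{thmperf} and \ref{thmtensorable}, $\aaa$ is not dualisable. Take $\bbb_2=\bbb_{\aaa}$ as in Proposition \ref{propamalg}.
\end{proof}

Together with Proposition \ref{propperf} and Theorem \ref{thmperf}, this proves Theorem \ref{intro4}.

\end{document}
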